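\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\md}{\mathrm d}
\renewcommand{\d}{\partial}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\mathrm P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Mode stability without an integral transform]{Outgoing modes in Kerr spacetimes and the complex plane: Mode stability without an integral transform}
\author{Claude}
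\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Teukolsky equation on a subextremal or extremal Kerr spacetime has no quasinormal modes of non-zero real frequency, for any real spin. The proof uses no integral transform and no hidden symmetry. We continue the mode to the upper half of the complex $r$-plane and integrate by parts once along horizontal lines. This determines a quadratic integral of the mode explicitly, and the formula is incompatible with regularity at the event horizon.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mode stability for the Teukolsky equation goes back to Whiting \cite{W1989}, who in 1989 excluded exponentially growing modes on subextremal Kerr spacetimes. Real frequencies were treated by Shlapentokh-Rothman \cite{S2015} for the wave equation, by Andersson, Ma, Paganini and Whiting \cite{AMPW2017} for general spin, and by Teixeira da Costa \cite{TdC2020} for extremal black holes. These proofs use an integral transform to reach a second ODE, which is free of superradiance. Casals and Teixeira da Costa \cite{CTdC2022} reach such an ODE through the spectral symmetries of \cite{AGH2022}; see also \cite{HIZ2026,GG2026}.

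The work closest to ours is that of Petersen and Vasy \cite{PV2026}. They identified Whiting's transform with the Fourier transform of a dual mode, and proved mode stability by a boundary pairing in frequency space. Hintz \cite{H2026b} adapted their method to Kerr--Newman, and He and Klainerman \cite{HK2026} gave a spacetime version of Whiting's transform. In a different direction, Hintz \cite{H2026a} treated scalar fields on Kerr--de Sitter by integration by parts on the real axis. That argument rests on a delicate construction of multipliers and is for spin zero.

Our aim is to show that on Kerr no second ODE is needed, for any spin. It suffices to multiply the radial equation by the complex conjugate of the solution and integrate along the lines $\Im r = y > 0$. The only outside input for the radial problem is the textbook description of solutions of an ODE near a singular point. There are no dual modes, distributions, Fredholm theory or Teukolsky--Starobinsky identities. Superradiant frequencies, the sign of the spin and integer indicial roots at the horizon need no separate treatment.

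Let $m > 0$ and $\abs a \leq m$ be the mass and the angular momentum parameter of the black hole, and put
\[
	\mu(r) := r^2 - 2mr + a^2, \qquad r_\pm := m \pm \sqrt{m^2 - a^2}.
\]
We follow the conventions of \cite{PV2026}. In Boyer--Lindquist coordinates on $r > r_+$, the \emph{Teukolsky operator} of spin $s \in \R$ is
\begin{align*}
	\mathrm L_s
		&:= - \d_r \mu \d_r + \frac1{\mu} \left( (r^2 + a^2)\d_t + a \d_\phi - (r - m) s \right)^2 + 4 s (r + i a \cos\theta ) \d_t \\
		&\qquad - \frac1{\sin\theta}\d_\theta \sin\theta\, \d_\theta - \frac1{\sin^2\theta}\left(a \sin^2\theta\,\d_t + \d_\phi + i s \cos\theta \right)^2.
\end{align*}
Given $\s \in \R$ and $k \in \Z$, we set
\[
	\beta(r) := i \left( (r^2 + a^2) \s + ak \right) + (r - m)s
\]
and let $H$ be a primitive of $\beta/\mu$ on $(r_+, \infty)$. A function $f$ is \emph{conormal at infinity} if there is a $p \in \R$ such that $(r\d_r)^j f = O(r^p)$ as $r \to \infty$ for all $j \in \N_0$. If $f$ also depends on $\theta$, these bounds are to be uniform in $\theta$.

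\begin{definition}[A quasinormal mode] \label{def: QNM}
A function $u(r, \theta)$ is a \emph{quasinormal mode with parameters $(\s, k)$} if $\mathrm L_s ( e^{-it\s - ik\phi} u ) = 0$, the function $e^{H} u$ is smooth on $[r_+, \infty) \times [0, \pi]$, and $e^{-H} u$ is conormal at infinity.
\end{definition}

At the poles we only ask for smoothness in $\theta$. The definition thus includes the modes that are smooth on $S^2$, either as functions or as sections of a spin-weighted bundle. We prove the main theorem of \cite{PV2026}, in the whole range $\abs a \leq m$.

\begin{thm}[Mode stability for real frequencies] \label{thm: main}
Let $s \in \R$, $\s \in \R \setminus \{0\}$ and $k \in \Z$. Then every quasinormal mode with parameters $(\s, k)$ vanishes identically.
\end{thm}

Separation of variables, carried out in Appendix~\ref{app: separation}, reduces this to a statement about the operator
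\begin{equation} \label{eq: P}
	\P := - \d_r \mu \d_r + \frac{\beta^2}{\mu} - 4 i s \s r + \lambda.
\end{equation}

\begin{thm}[The ODE version] \label{thm: ODE}
Let $s, k, \lambda \in \R$ and $\s \in \R \setminus \{0\}$. Suppose that $\P u = 0$ on $(r_+, \infty)$, that $e^H u$ is smooth on $[r_+, \infty)$, and that $e^{-H} u$ is conormal at infinity. Then $u = 0$.
\end{thm}

\begin{remark}
If $\abs a = m$ and $2m^2\s + ak = 0$, then $e^Hu$ may behave like a non-integer power of $r - r_+$. Such solutions do not satisfy Definition~\ref{def: QNM}, and we make no claim about them.
\end{remark}

Here is an outline of the proof, for $\s > 0$. Write $r - m = z = x + iy$. In Section~\ref{sec: extension} we continue $w = e^{H - 2i\s z}u$ to $y > 0$, where it behaves like $c z^{-1 + 4im\s}$ at infinity. Its modulus therefore has different leading coefficients at the two ends of a horizontal line. In Section~\ref{sec: pairing} this difference appears as the source term in a first order ODE for
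\[
	E(y) = \int_\R \left( x \Im(w' \overline w) - 2m\s \abs w^2 \right) \md x.
\]
Solving the ODE shows that, unless $c = 0$, the high odd derivatives of $-E$ tend to $+\infty$ as $y \to 0$. The Cauchy--Riemann equations bound these derivatives from above by multiples of $\int x \lvert w^{(j)} \rvert^2 \md x$. Only $x > 0$ contributes positively to this integral. There $w$ is regular down to $y = 0$, because the Cauchy horizon lies at $x \leq 0$. Hence $c = 0$.

Complex values of $r$ have been used before for this equation, for instance in the contour integrals of \cite{AMPW2017} and the monodromy methods of \cite{CLMR2013}. We found the ODE for $E$ by carrying the frequency space conservation law of \cite{PV2026} back to position space. Section~\ref{sec: comparison} explains this relation; no result of \cite{PV2026} is used in the proof.

\section{The radial ODE in the upper half-plane} \label{sec: extension}

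\noindent
Let $u$ be as in Theorem~\ref{thm: ODE}. Complex conjugation preserves the hypotheses and replaces $(\s, k)$ by $(-\s, -k)$, so we assume from now on that $\s > 0$. We set
\[
	z := r - m, \qquad z_+ := \sqrt{m^2 - a^2}, \qquad \e := 2m\s > 0, \qquad w := e^{H - 2i\s z} u,
\]
and regard all functions as functions of $z$. In particular, $\mu = z^2 - z_+^2$.

\begin{lemma} \label{le: conjugation}
The function $w$ is smooth on $[z_+, \infty)$, is conormal at infinity, and satisfies
\begin{equation} \label{eq: w}
	-(\mu w')' + (Bw)' + Bw' + qw = 0,
\end{equation}
where, for certain real constants $b$ and $q_0$,
\begin{equation} \label{eq: B q}
	B = -i\s z^2 + (s + i\e) z + ib, \qquad q = -4\s\e z - 2is\e + q_0.
\end{equation}
\end{lemma}

\begin{proof}
Smoothness is part of the hypothesis. Since $H' - i\s$ is rational and vanishes at infinity, $e^{2H - 2i\s z}$ is conormal. Hence so is $w = e^{2H - 2i\s z} \cdot e^{-H}u$.

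Put $B := \beta - 2i\s\mu$, so that $(H - 2i\s z)' = B/\mu$. Conjugating $\P$ by $e^{H - 2i\s z}$ replaces $\d_z$ by $\d_z - B/\mu$. This gives \eqref{eq: w} with
\[
	q = \frac{\beta^2 - B^2}{\mu} - 4is\s r + \lambda = 2i\s(\beta + B) - 4is\s r + \lambda.
\]
Inserting $\beta = i(\s\mu + \e r + ak) + sz$, we obtain \eqref{eq: B q} with $b = \s z_+^2 + \e m + ak$ and $q_0 = \lambda - 4\s(\e m + ak)$.
\end{proof}

We recall the classical description of solutions near an irregular singular point, see \cite[Ch.~7, Theorems~2.1 and~2.2]{O1974}. Consider
\begin{equation} \label{eq: model}
	W'' + f W' + g W = 0, \qquad f = \sum_{j \geq 0} f_j \zeta^{-j}, \quad g = \sum_{j \geq 1} g_j \zeta^{-j},
\end{equation}
where the series converge for large $\abs \zeta$ and $f_0 \in i\R \setminus \{0\}$. Put $\nu := -g_1/f_0$. Then there are solutions with asymptotic expansions
\[
	W_1 \sim \zeta^\nu \left( 1 + a_1 \zeta^{-1} + \dots \right), \qquad
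	W_2 \sim e^{-f_0\zeta} \zeta^{-\nu - f_1} \left( 1 + \tilde a_1 \zeta^{-1} + \dots \right)
\]
as $\zeta \to \infty$. Both expansions hold in closed subsectors of $\abs{\arg \zeta} < \pi$. If $\Im f_0 > 0$, the first holds in closed subsectors of $-\pi < \arg \zeta < 2\pi$. By Cauchy's formula, they may be differentiated term by term.

\begin{lemma} \label{le: conormal}
A solution of \eqref{eq: model} for large real $\zeta$ which is conormal at infinity is a multiple of $W_1$.
\end{lemma}

\begin{proof}
The solution $W_1$ is conormal. The solution $W_2$ is not, since on the positive axis $\abs{(\zeta\d_\zeta)^j W_2}$ is comparable to $\zeta^{j - \Re(\nu + f_1)}$ for every $j$.
\end{proof}

Equation \eqref{eq: w} is singular only at $z = \pm z_+$, so $w$ continues holomorphically to the half-plane $y > 0$, where $z = x + iy$.

\begin{prop} \label{prop: extension}
There is a $c \in \C$, non-zero unless $w = 0$, such that
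\begin{equation} \label{eq: asymptotics}
	w(z) = z^{-1 + 2i\e} \left( c + O(\abs z^{-1}) \right) \quad \text{as } \abs z \to \infty, \ 0 \leq \arg z \leq \pi.
\end{equation}
Moreover, for each $j \in \N_0$, the estimate
\begin{equation} \label{eq: bounds}
	\lvert w^{(j)}(z) \rvert \leq C (1 + \abs z)^{-1-j}
\end{equation}
holds on each half-plane $\{y \geq \delta\}$, $\delta > 0$, and on the quadrant $\{x \geq 0, \ y > 0\}$. The constant $C$ depends on $j$ and on the region.
\end{prop}

\begin{proof}
Equation \eqref{eq: w} has the form \eqref{eq: model}, with $f = (\mu' - 2B)/\mu$ and $g = -(B' + q)/\mu$. Here $f_0 = 2i\s$ and $g_1 = 2i\s + 4\s\e$, so $\nu = -1 + 2i\e$. Lemma~\ref{le: conormal} gives $w = cW_1$. This proves \eqref{eq: asymptotics}, and \eqref{eq: bounds} for large $\abs z$. The only singular point in the closed quadrant is $z_+$. It remains to bound the derivatives of $w$ in the quadrant near this point.

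If $z_+ > 0$, or if $z_+ = b = 0$, then $z_+$ is a regular singular point. By Frobenius' method \cite[Ch.~5]{O1974}, $w$ is given near $z_+$ by a convergent series in terms $(z - z_+)^\gamma \log^l(z - z_+)$. As $w$ is smooth on $[z_+, \infty)$, uniqueness of asymptotic expansions shows that this is its Taylor series. Thus $w$ is holomorphic near $z_+$.

If $z_+ = 0$ and $b \neq 0$, then $W(\zeta) := w(1/\zeta)$ solves \eqref{eq: model} with $f = 2B(1/\zeta)$ and $g = -\zeta^{-2}(B' + q)(1/\zeta)$. Hence $f_0 = 2ib$ and $\nu = 0$. Since $\zeta\d_\zeta = -z\d_z$, smoothness of $w$ at $0$ makes $W$ conormal at infinity. By Lemma~\ref{le: conormal}, $w$ has an asymptotic power series as $z \to 0$ in $\abs{\arg z} \leq 3\pi/4$. Its derivatives are therefore bounded near $0$ in $\abs{\arg z} \leq \pi/2$.
\end{proof}

\section{The boundary pairing on horizontal lines} \label{sec: pairing}

\noindent
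For $y > 0$, with all integrands evaluated at $x + iy$, we define
\begin{gather*}
	E(y) := \int_\R \left( x \Im(w' \overline w) - \e \abs w^2 \right) \md x, \\
	N_j(y) := \int_\R \lvert w^{(j)} \rvert^2 \md x \quad (j \geq 0), \qquad
	M_j(y) := \int_\R x \lvert w^{(j)} \rvert^2 \md x \quad (j \geq 1).
\end{gather*}
By \eqref{eq: bounds}, these integrals converge absolutely, may be differentiated under the integral sign, and are bounded for $y \geq 1$. Our first lemma does not use the equation.

\begin{lemma} \label{le: means}
For every $n \in \N_0$, we have $N_n' \leq 0$ and
\begin{equation} \label{eq: derivatives}
	-E^{(2n+1)} = 4^n \left( 2 M_{n+1} + \e N_n' \right).
\end{equation}
\end{lemma}

\begin{proof}
Any holomorphic function $h$ satisfies
\begin{equation} \label{eq: CR}
	\d_y \abs h^2 = -2 \Im(h' \overline h), \qquad \d_y^2 \abs h^2 = 4 \abs{h'}^2 - \d_x^2 \abs h^2.
\end{equation}
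For $h = w^{(j)}$, the term $\d_x^2 \abs h^2$ integrates to zero against both $1$ and $x$, by \eqref{eq: bounds}. Therefore
\[
	N_j'' = 4N_{j+1}, \qquad M_j'' = 4M_{j+1},
\]
and
\[
	-E' = \d_y \int_\R \left( \tfrac x2 \d_y \abs w^2 + \e \abs w^2 \right) \md x = 2M_1 + \e N_0'.
\]
Differentiating $2n$ more times gives \eqref{eq: derivatives}. Finally, $N_n$ is convex and bounded as $y \to \infty$, hence non-increasing.
\end{proof}

\begin{prop}[Boundary pairing on horizontal lines] \label{prop: pairing}
For all $y > 0$,
\begin{equation} \label{eq: pairing}
	-y E'(y) + (4\s y + 2s) E(y) = F, \qquad F := \s \left( 1 - e^{-4\pi\e} \right) \abs c^2.
\end{equation}
\end{prop}

\begin{proof}
Multiplying \eqref{eq: w} by $\overline w$, we get
\[
	\d_x \left( \mu w' \overline w - B \abs w^2 \right) = \mu \abs{w'}^2 + 2iB \Im(w' \overline w) + q \abs w^2.
\]
We take the imaginary part. By \eqref{eq: B q},
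\[
	\Im \mu = 2xy, \qquad 2 \Re B = (4\s y + 2s)x - 2\e y, \qquad \Im q = -\e(4\s y + 2s),
\]
and so
\begin{align*}
	\d_x \Im \left( \mu w' \overline w - B \abs w^2 \right)
		&= y \left( 2x \abs{w'}^2 - 2\e \Im(w' \overline w) \right) \\
		&\quad + (4\s y + 2s) \left( x \Im(w' \overline w) - \e \abs w^2 \right).
\end{align*}
Now integrate over $x \in \R$. By \eqref{eq: CR} and \eqref{eq: derivatives}, the first term on the right gives $y(2M_1 + \e N_0') = -yE'$. The second gives $(4\s y + 2s)E$.

On the left, $\mu w' \overline w = O(\abs x^{-1})$ and $-\Im B = \s x^2 + O(\abs x)$ as $\abs x \to \infty$. Since $\lvert z^{2i\e} \rvert^2 = e^{-4\e \arg z}$, it follows from \eqref{eq: asymptotics} that $x^2 \abs w^2$ tends to $\abs c^2$ as $x \to +\infty$, and to $e^{-4\pi\e} \abs c^2$ as $x \to -\infty$. The left-hand side therefore integrates to $F$.
\end{proof}

\noindent
We can now conclude.

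\begin{proof}[Proof of Theorem~\ref{thm: ODE}]
Equation \eqref{eq: pairing} says that
\[
	\left( y^{-2s} e^{-4\s y} E \right)' = -F y^{-2s-1} e^{-4\s y}.
\]
We integrate from $y$ to $\infty$, using that $E$ is bounded at infinity, and write the variable of integration as $y(1 + t)$. The result is
\begin{equation} \label{eq: E}
	E(y) = F \int_0^\infty (1 + t)^{-2s-1} e^{-4\s y t} \, \md t.
\end{equation}
Fix $n \in \N_0$ with $n \geq s$. By \eqref{eq: E} and Lemma~\ref{le: means},
\begin{align*}
	F (4\s)^{2n+1} \int_0^\infty \frac{t^{2n+1}}{(1 + t)^{2s+1}} e^{-4\s y t} \, \md t
		&= -E^{(2n+1)}(y) \leq 2 \cdot 4^n M_{n+1}(y) \\
		&\leq 2 \cdot 4^n \int_0^\infty x \lvert w^{(n+1)}(x + iy) \rvert^2 \md x.
\end{align*}
The last integral is bounded independently of $y > 0$, by \eqref{eq: bounds} on the quadrant. The first integral tends to $+\infty$ as $y \to 0$, by monotone convergence. Hence $F \leq 0$. Since $\s > 0$ and $\e > 0$, this forces $c = 0$. Thus $w = 0$ by Proposition~\ref{prop: extension}, and $u = 0$.
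\end{proof}

\section{A comparison with the Fourier and Whiting transforms} \label{sec: comparison}

\noindent
This section is not part of the proof, and we compute formally. Write $w(z) = \int_0^\infty e^{iz\xi} \hat w(\xi) \md \xi$. Plancherel's formula gives
\[
	E(y) = 2\pi \int_0^\infty e^{-2y\xi} J(\xi) \md \xi, \qquad J := -\xi \Im \big( \hat w' \overline{\hat w} \big) - \e \abs{\hat w}^2.
\]
Thus \eqref{eq: E} expresses that $(\xi + 2\s)^{2s+1} J(\xi)$ is constant. Up to normalization, this is the conserved current of the Fourier transformed radial ODE. It is the counterpart, for the mode itself, of the current behind the pairing in \cite{PV2026}, and hence behind Whiting's argument.

Petersen and Vasy evaluate their current on a dual mode. For this they construct the dual mode as a distribution across $r_+$, determine its leading singularity, and compute the asymptotics of its Fourier transform. Here these steps are replaced by discarding the half-line $x < 0$ in $M_{n+1}$. The behavior of $w$ at the Cauchy horizon never has to be examined. Nor is strict positivity of $r_+ - m$ needed, which is why extremal black holes are included.

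\appendix

\section{Separation of variables} \label{app: separation}

\noindent
For completeness we give the standard reduction to the radial ODE, in a form valid for all real $s$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
A quasinormal mode satisfies $(\P_0 + \Lambda_0 + V)u = 0$, where $\P_0$ is \eqref{eq: P} with $\lambda = 0$ and
\[
	\Lambda_0 := -\frac1{\sin\theta} \d_\theta \sin\theta \, \d_\theta + \frac{(k - s\cos\theta)^2}{\sin^2\theta}, \qquad
	V := a^2\s^2 \sin^2\theta + 2a\s(k + s\cos\theta).
\]
Let $P_j^{(\alpha, \gamma)}$ be the Jacobi polynomials with $\alpha = \abs{k - s}$ and $\gamma = \abs{k + s}$, see \cite[Ch.~IV]{Sz1975}. The functions
\[
	Y_j := (1 - \cos\theta)^{\alpha/2} (1 + \cos\theta)^{\gamma/2} P_j^{(\alpha, \gamma)}(\cos\theta), \qquad j \in \N_0,
\]
form an orthogonal basis of $L^2((0, \pi), \sin\theta \, \md\theta)$. They satisfy $\Lambda_0 Y_j = (l(l+1) - s^2) Y_j$, with $l = j + \max(\abs k, \abs s)$. We realize $\Lambda_0$ as the self-adjoint operator which is diagonal in this basis. It has compact resolvent, and $V$ is real and bounded. Hence $\Lambda_0 + V$ has an orthonormal basis of eigenfunctions with real eigenvalues.

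Fix $r > r_+$. Then $u$ and $\d_\theta u$ are bounded in $\theta$, and by the equation so is the differential expression $\Lambda_0 u$. Since $Y_j$ is bounded and $\sin\theta \, \d_\theta Y_j \to 0$ at both poles, Green's formula has no boundary terms: $\langle \Lambda_0 u, Y_j \rangle = \langle u, \Lambda_0 Y_j \rangle$ for all $j$. Thus $u(r, \cdot)$ lies in the domain of the self-adjoint realization, which acts on it by the differential expression.

Let $S$ be an eigenfunction of $\Lambda_0 + V$ with eigenvalue $\lambda$. It follows that $u_S(r) := \langle u(r, \cdot), S \rangle$ solves $\P u_S = 0$. Differentiation under the integral sign shows that $e^H u_S$ is smooth on $[r_+, \infty)$ and that $e^{-H} u_S$ is conormal at infinity. By Theorem~\ref{thm: ODE}, $u_S = 0$ for every $S$, and therefore $u = 0$.
\end{proof}

\end{document}
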